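\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\overline{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the annealed asymptotics for Brownian motion
in a mobile renormalized Poisson potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\V$ be the renormalized potential with shape function $|x|^{-p}$,
$d/2<p<d$, created by a Poisson system of Brownian particles in $\R^d$.
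Chen and Xiong found the long-time behavior of
\[
\E_0\otimes\E\exp\Big\{\pm\theta\int_0^t\V(s,B_s)\,ds\Big\}.
\]
There are five regimes for the negative sign and three for the positive sign.
We give a short, self-contained proof of all eight. The Pascal principle is
obtained for both signs from one induction, whose step deletes a ball from a
union or an intersection. The positive moment is then estimated by the spectral
theorem. No rearrangement inequality, large deviation principle or Tauberian
theorem is needed. The proof also shows that for $p=2$ the positive moment is
finite at the Hardy threshold itself, a case left open before, and it corrects
the constant in the $t\log t$ regime.
\end{abstract}

\section{Introduction}\label{intro}

Brownian motion among Poisson obstacles that stand still has a well-developed
theory, for which Sznitman's book \cite{Sz} is the standard source. When an
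obstacle acts through $|x|^{-p}$ with $p\le d$, the total potential diverges.
Chen and Kulik \cite{CK} showed that subtracting the mean repairs this exactly
when $d/2<p<d$. The resulting static model is studied in \cite{CK1} in the
annealed setting and in \cite{Chen,CR,NS} in the quenched setting.

This paper concerns obstacles that move. Let $\omega_0$ be a Poisson field on
$\R^d$ with Lebesgue intensity, and let $X$ be $\sigma$ times a standard
Brownian motion started at $0$, where $\sigma>0$. Each point of $\omega_0$ is
displaced by its own independent copy of $X$, and $\omega_t$ is the
configuration at time $t$. For $d/2<p<d$ the renormalized potential is
\begin{equation}\label{V}
\V(t,x)=\int_{\R^d}K(y-x)\big[\omega_t(dy)-dy\big],\qquad K(x)=|x|^{-p}.
\end{equation}
This is a compensated Poisson integral. It exists because $K$ is integrable near
$0$ and square integrable near infinity, and we take a jointly measurable
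version, as in \cite{CX}. Let $B$ be an independent standard Brownian motion
started at $0$. We write $\P_0,\E_0$ for $B$, and $\P,\E$ for all other
randomness. For $\theta>0$, the objects of study are
\begin{equation}\label{Z}
Z_t^\pm=\E_0\otimes\E\exp\Big\{\pm\theta\int_0^t\V(s,B_s)\,ds\Big\}.
\end{equation}
With the minus sign the obstacles are traps, and with the plus sign they are
catalysts. The numbers $Z_t^\pm$ are annealed polymer partition functions. They
are also the means of the Feynman--Kac solutions of the parabolic Anderson
equations $\partial_tu=\frac12\Delta u\pm\theta\V u$, $u(0,\cdot)=1$.

On the lattice, with interaction only on contact, moving traps were treated by
Drewitz, G\"artner, Ram\'{\i}rez and Sun \cite{DGRS}. Moving catalysts were
treated by G\"artner and den Hollander \cite{GH}, who found double exponential
growth at a rate given by the top of the spectrum of a Schr\"odinger operator.
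Both papers use the fact that a motionless particle does best. For traps this is
the \emph{Pascal principle} of Moreau, Oshanin, B\'enichou and Coppey
\cite{MOBC}. Its continuum versions were proved with rearrangement inequalities
by Peres and Sousi \cite{PS} and by Drewitz, Sousi and Sun \cite{DSS}.

The asymptotics of \eqref{Z} are due to Chen and Xiong \cite{CX}, and theirs is
the only earlier proof that we know. For traps it uses the theorem of
\cite{DSS} and, in one regime, Laplace transforms and a Tauberian theorem. For
catalysts it uses a Fourier comparison of moments, the large deviation theorem
of Bass, Chen and Rosen \cite{BCR}, eigenvalue estimates from \cite{Chen,CR},
and a decomposition by dyadic exit times. Our purpose is to prove the same
results without any of these tools.

\section{Main theorems}\label{main}

Throughout, $d/2<p<d$ and $\theta,\sigma>0$. The volume of the unit ball is
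$v_d$. The functions
\[
\psi_-(u)=e^{-u}-1+u,\qquad \psi_+(u)=e^u-1-u\qquad(u\ge0)
\]
are increasing and convex, and vanish at $0$. The regimes for the negative
moment and their constants are as follows.

\medskip
{\bf Regime I:} $p<2$, with
\[
\rho_1=\theta^{d/p}v_d\,\frac{p}{d-p}\,\Gamma\Big(\frac{2p-d}{p}\Big).
\]

{\bf Regime II:} $p=2$, which forces $d=3$, with
\[
\rho_2=\int_{\R^3}\E\,\psi_-\Big(\theta\int_0^1\frac{ds}{|x+X_s|^2}\Big)dx.
\]

{\bf Regime III:} $2<p<\frac{d+2}2$, with
\[
\rho_3=\frac{2^{(2+d-2p)/2}\,\theta^2\,d\,v_d}{(2+d-2p)(4+d-2p)\,\sigma^{2p-d}}\;
\frac{\Gamma(\frac{d-p}2)^2\,\Gamma(\frac{2p-d}2)}{\Gamma(\frac p2)^2}.
\]

{\bf Regime IV:} $p=\frac{d+2}2>2$, with
\[
\rho_4=4\,d\,v_d\Big(\frac{\theta}{(d-2)\sigma}\Big)^2.
\]

{\bf Regime V:} $p>\max\{2,\frac{d+2}2\}$, with
$\rho_5=\sup_{t>0}t^{-1}\log Z_t^-$.

\begin{theorem}\label{thm-trap}
$Z_t^-$ is finite for every $t>0$. In its own regime each $\rho_i$ is positive
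and finite, and as $t\to\infty$,
\[
\log Z_t^-\sim
\begin{cases}
\rho_1\,t^{d/p}&\text{in Regime I},\\
\rho_2\,t^{3/2}&\text{in Regime II},\\
\rho_3\,t^{(4+d-2p)/2}&\text{in Regime III},\\
\rho_4\,t\log t&\text{in Regime IV},\\
\rho_5\,t&\text{in Regime V}.
\end{cases}
\]
In Regime V, the ratio $\rho_5/\theta^{(d-2)/(p-2)}$ lies between two positive
constants that depend only on $d,p,\sigma$.
\end{theorem}

For the positive moment we need one more constant. When $p\le2$, let
$\gamma(d,p)$ be the least $\gamma$ such that
\begin{equation}\label{hardy}
\int_{\R^d}\frac{f^2(x)}{|x|^p}\,dx\le\gamma\,\|f\|_2^{2-p}\|\nabla f\|_2^p,
\qquad f\in W^{1,2}(\R^d).
\end{equation}
It is finite, and $\gamma(3,2)=4$. These classical facts are proved in the
Appendix.

\begin{theorem}\label{thm-cat}
(1) If $p<2$, then $Z_t^+$ is finite for every $t>0$, and
\begin{equation}\label{double}
\lim_{t\to\infty}\frac1t\log\log Z_t^+
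=\frac{2-p}2\Big(\frac p{\sigma^2}\Big)^{\frac p{2-p}}
\big(\theta\gamma(d,p)\big)^{\frac2{2-p}}.
\end{equation}

(2) Let $p=2$ and $d=3$. If $\theta>\sigma^2/8$, then $Z_t^+=\infty$ for every
$t>0$. If $\theta\le\sigma^2/8$, then $Z_t^+$ is finite for every $t>0$, and
\begin{equation}\label{single}
\lim_{t\to\infty}t^{-3/2}\log Z_t^+
=\int_{\R^3}\E\,\psi_+\Big(\theta\int_0^1\frac{ds}{|x+X_s|^2}\Big)dx<\infty.
\end{equation}

(3) If $p>2$, then $Z_t^+=\infty$ for every $t>0$.
\end{theorem}

\begin{remark}
These are Theorems 2.1 and 2.2 of \cite{CX}, together with the bounds on
$\rho_5$ given there. They differ from the arXiv version of that paper in three
places.
\begin{enumerate}
\item[(a)] The case $p=2$, $\theta=\sigma^2/8$ is not covered there.
\item[(b)] The constant $\rho_4$ is printed there with $2^{(d+4)/2}$ in place of
$4$. This is an arithmetic slip. The expression derived in the proof of
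Regime~IV in \cite{CX} equals our $\rho_4$, and a factor $2^{-d/2}$ is lost when
it is simplified. The computation is in Section~\ref{constants}.
\item[(c)] The weight $|x|^{-p}$ in \eqref{hardy} is misprinted there as
$|x|^{-2}$.
\end{enumerate}
\end{remark}

We keep the outline of \cite{CX}: average over the obstacles, freeze $B$ for the
upper bound, and confine $B$ for the lower bound. Jensen's inequality in
Regime~I, scaling in Regime~II, the dominance of the quadratic term in Regimes
III and IV, and superadditivity in Regime~V are also their ideas. The savings
come from three steps.
\begin{itemize}
\item Both Pascal principles follow from one statement about finitely many
balls, which has an elementary inductive proof (Lemma~\ref{balls}).
\item After the singularity of $K$ is flattened on a large fixed scale, the
cubic Taylor term of $\psi_-$ contributes a small multiple of the quadratic one,
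uniformly in $t$. This settles Regimes III and IV together.
\item For a frozen particle, the catalytic exponent is exactly a quadratic form
in a function of a Schr\"odinger operator. A cutoff removes the singularity
from the vector at which the form is evaluated and leaves $\theta$ unchanged
(Lemma~\ref{spectral}). So one estimate covers $p<2$ and $p=2$, threshold
included.
\end{itemize}
Beyond basic properties of Poisson processes and Brownian motion, we use only
the spectral theorem, the Feynman--Kac formula \eqref{FK} for a bounded
potential, and the Riesz composition formula \eqref{riesz}.

Section~\ref{moment} reduces both theorems to a deterministic function.
Sections~\ref{trap} and~\ref{cata} prove Theorems~\ref{thm-trap}
and~\ref{thm-cat}. The Appendix contains Hardy's inequality and the evaluation
of constants. The letter $C$ denotes finite constants that depend only on
$d,p,\sigma,\theta$.

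\section{Moment identity and Pascal principle}\label{moment}

For a continuous path $b$, define
\[
F_t^\pm(b)=\int_{\R^d}\E\,\psi_\pm\Big(\theta\int_0^tK(x+X_s-b_s)\,ds\Big)dx
\in(0,\infty].
\]
The trajectories of the obstacles form a Poisson process $\Pi$ on path space.
Its intensity $\nu$ is given by $\int f\,d\nu=\int\E f(x+X)\,dx$, so each
one-time marginal of $\nu$ is Lebesgue measure. The compensated integral
$I(f)=\int f\,d(\Pi-\nu)$ is linear and centered on $L^1(\nu)+L^2(\nu)$, with
$\E|I(f)|\le2\|f\|_1$ and $\E I(f)^2=\|f\|_2^2$ (see \cite{LP}). In this
notation $\V(s,x)$ is $I$ applied to the function $w\mapsto K(w_s-x)$.

\begin{lemma}\label{identity}
The time integral in \eqref{Z} converges absolutely almost surely, and
\[
Z_t^\pm=\E_0\exp F_t^\pm(B).
\]
\end{lemma}

\begin{proof}
Since $K\in L^1+L^2$, the mean of $|\V(s,x)|$ is bounded in $(s,x)$. This gives
the first claim. Fix $b$ and put $f(w)=\theta\int_0^tK(w_s-b_s)\,ds$, which lies
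in $L^1(\nu)+L^2(\nu)$. Then $\theta\int_0^t\V(s,b_s)\,ds=I(f)$ almost surely.
Indeed, with $K1_{\{|x|\le n\}}$ in place of $K$ this is Fubini's theorem, and
the remainder on each side has $L^2(\P)$ norm at most
$\theta t\|K1_{\{|x|>n\}}\|_2\to0$.

The set $G_n=\{1/n\le f\le n\}$ has finite $\nu$-measure, so the exponential
formula for Poisson processes gives
\[
\E e^{\pm I(f1_{G_n})}=\exp\int_{G_n}\psi_\pm(f)\,d\nu .
\]
The right side increases to $\exp F_t^\pm(b)$. The variable $I(f1_{G_n})$ is the
conditional expectation of $I(f)$ given $\Pi|_{G_n}$, and it tends to $I(f)$ in
$L^1(\P)$. By Jensen's inequality and Fatou's lemma, the left side tends to
$\E e^{\pm I(f)}$, finite or not. Now integrate over $b=B$.
\end{proof}

Let $D(z,r)$ be the open ball with center $z$ and radius $r$, and write $|D|$
for volume. For $s>0$ and $r\ge0$,
\begin{equation}\label{radial}
\P\{|y+X_s|<r\}\ \text{ is a non-increasing function of }|y|.
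\end{equation}
To see this, rotate $y$ onto the first axis and condition on the other
coordinates of $X_s$. The claim becomes that the centered Gaussian measure of an
interval of fixed length decreases as its midpoint moves away from $0$. The
function in \eqref{radial} is also continuous and vanishes at infinity.

\begin{lemma}\label{balls}
Fix times $0\le s_1<\dots<s_n$ and radii $r_1,\dots,r_n\ge0$. For
$z\in(\R^d)^n$ put $D_i=D(z_i-X_{s_i},r_i)$. Then $z=0$ minimizes
$\E|D_1\cup\dots\cup D_n|$ and maximizes $\E|D_1\cap\dots\cap D_n|$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. By \eqref{radial} there
is a random radius $R\in[0,\infty)$, independent of $X$ and not depending on
$z$, such that
\[
\P\{|y+X_{s_n}-X_{s_{n-1}}|<r_n\}=\P\{|y|<R\},\qquad y\in\R^d.
\]
Given $X$ up to time $s_{n-1}$, each point $x$ is therefore as likely to lie in
$D_n$ as in
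\[
D'=D(z_n-X_{s_{n-1}},R).
\]
Integrating over $x$, we see that neither expected volume changes when $D_n$ is
replaced by $D'$.

Condition on $R$. Of the two balls $D_{n-1}$ and $D'$, delete the smaller from
the union and the larger from the intersection (either one if the radii agree).
The union can only shrink and the intersection can only grow. When $z=0$ neither
changes, because the two balls are then concentric. What remains is a system of
$n-1$ balls at times $s_1,\dots,s_{n-1}$, with radii that do not depend on $z$.
Apply the induction hypothesis and average over $R$.
\end{proof}

\begin{lemma}[Pascal principle]\label{pascal}
$F_t^\pm(b)\le F_t^\pm(0)$ for every continuous path $b$.
\end{lemma}

\begin{proof}
Let $\mu(dr)=\theta p\,r^{-p-1}1_{[1/k,k]}(r)\,dr$. As $k\to\infty$, the kernel
$x\mapsto\mu((|x|,\infty))$ increases to $\theta K$. By monotone convergence it
suffices to treat this kernel in place of $\theta K$.

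Let $\{(s_i,r_i)\}$ be a Poisson process on $[0,t]\times(0,\infty)$ with
intensity $ds\,\mu(dr)$, independent of $X$. It has finitely many points, at
distinct times. Let $N(x)$ count the balls $D_i=D(b_{s_i}-X_{s_i},r_i)$ that
contain $x$. Given $X$, it is a Poisson variable with mean
$\int_0^t\mu((|x+X_s-b_s|,\infty))\,ds$. A Poisson variable $N$ with mean $u$
satisfies
\[
\psi_-(u)=\E\big[N-1_{\{N\ge1\}}\big],\qquad
\psi_+(u)=\E\sum_{m\ge2}\binom Nm .
\]
Integrating over $x$ gives, for the truncated kernel,
\[
F_t^-(b)=\E\Big[\sum_i|D_i|-\Big|\bigcup_iD_i\Big|\Big],\qquad
F_t^+(b)=\E\sum_{\#A\ge2}\Big|\bigcap_{i\in A}D_i\Big| ,
\]
where $A$ runs over sets of indices. Condition on the points $(s_i,r_i)$ and
apply Lemma~\ref{balls}.
\end{proof}

\begin{remark}
The inequalities in Lemma~\ref{balls} are known. The one for unions is a special
case of results in \cite{PS,DSS}, and the one for intersections is a special
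case of the Brascamp--Lieb--Luttinger inequality \cite{BLL}. The closest earlier
argument is that of \cite{DSS}, which also runs an induction over time steps but
treats general sets by rearrangement. The random radius is the usual layer-cake
representation. We have not seen the proof by deleting a ball elsewhere.
\end{remark}

For $a\ge0$ put
\[
K_a(x)=(a+|x|)^{-p},\qquad
\Phi_\pm(t,a)=\int_{\R^d}\E\,\psi_\pm\Big(\theta\int_0^tK_a(x+X_s)\,ds\Big)dx .
\]
For $a>0$ the kernel $K_a$ is bounded and square integrable. As $a\downarrow0$,
$\Phi_\pm(t,a)$ increases to $\Phi_\pm(t,0)=F_t^\pm(0)$.

\begin{proposition}
Let $\kappa=\pi^2d^2/8$. For all $a,t>0$,
\begin{equation}\label{sandwich}
\Phi_\pm(t,a)-\frac{\kappa t}{a^2}\ \le\ \log Z_t^\pm\ \le\ \Phi_\pm(t,0).
\end{equation}
\end{proposition}

\begin{proof}
Lemmas~\ref{identity} and~\ref{pascal} give the upper bound. On the event
$\{\max_{s\le t}|B_s|\le a\}$ we have $K(y-B_s)\ge K_a(y)$, and hence
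$F_t^\pm(B)\ge\Phi_\pm(t,a)$. This event has probability at least
$e^{-\kappa t/a^2}$. Indeed, let $\ell=a/\sqrt d$, and let $\tau$ be the exit
time of a coordinate $\beta$ of $B$ from $(-\ell,\ell)$. Stopping the martingale
$e^{\pi^2s/(8\ell^2)}\cos(\pi\beta_s/(2\ell))$ at $\tau\wedge t$ gives
$\P_0\{\tau>t\}\ge e^{-\pi^2t/(8\ell^2)}$, and the $d$ coordinates are
independent.
\end{proof}

\section{The trapping model}\label{trap}

This section proves Theorem~\ref{thm-trap}. Since
$|\{\theta K>u\}|=v_d(\theta/u)^{d/p}$ and $1<d/p<2$, an integration by parts
gives
\begin{equation}\label{rho1}
\int_{\R^d}\psi_-(\theta K(x))\,dx
=v_d\,\theta^{d/p}\int_0^\infty(1-e^{-u})u^{-d/p}\,du=\rho_1 .
\end{equation}
By Jensen's inequality for the time average and translation invariance,
\begin{equation}\label{jensen}
\Phi_-(t,0)\le\int_{\R^d}\psi_-(t\theta K(x))\,dx=\rho_1t^{d/p}.
\end{equation}
Both formulas hold for all $p\in(d/2,d)$. So $Z_t^-<\infty$ by
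\eqref{sandwich}.

\subsection{Regime I: $p<2$}

The upper bound is \eqref{jensen}. Brownian scaling and the substitution
$x\mapsto t^{1/p}x$ give
\[
t^{-d/p}\Phi_-(t,1)=\int_{\R^d}\E\,\psi_-\Big(\theta\int_0^1
\big(t^{-1/p}+|x+t^{1/2-1/p}X_s|\big)^{-p}ds\Big)dx .
\]
For $x\ne0$ the time integral tends to $K(x)$ almost surely, because $p<2$. By
Fatou's lemma and \eqref{rho1}, the lower limit of the right side is at least
$\rho_1$. Since $t=o(t^{d/p})$, the lower bound follows from \eqref{sandwich}
with $a=1$. \qed

\subsection{Regime II: $p=2$ and $d=3$}

Here Brownian scaling gives $\Phi_\pm(t,a)=t^{3/2}\Phi_\pm(1,a/\sqrt t)$. So
\eqref{sandwich} with $a=1$ reads
\[
\Phi_\pm(1,t^{-1/2})-\kappa t^{-1/2}\le t^{-3/2}\log Z_t^\pm\le\Phi_\pm(1,0).
\]
For both signs, therefore,
\begin{equation}\label{critical}
\lim_{t\to\infty}t^{-3/2}\log Z_t^\pm=\Phi_\pm(1,0)\in(0,\infty].
\end{equation}
For the minus sign the limit is $\rho_2$, which is finite by \eqref{jensen}.
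\qed

\subsection{Regimes III and IV: $2<p\le\frac{d+2}2$}

Let $P_sf(x)=\E f(x+X_s)$, $\langle f,g\rangle=\int fg\,dx$ and $\alpha=p-d/2$.
The number $c=\langle K,P_1K\rangle$ is finite and is computed in
Section~\ref{constants}. By scaling and monotone convergence, for every $a\ge0$,
\begin{equation}\label{cov}
s^\alpha\langle K_a,P_sK_a\rangle
=\langle K_{a/\sqrt s},P_1K_{a/\sqrt s}\rangle\uparrow c\qquad(s\to\infty).
\end{equation}
For a kernel $L\ge0$, translation invariance gives
\begin{equation}\label{second}
S_t(L):=\frac12\int_{\R^d}\E\Big(\int_0^tL(x+X_s)\,ds\Big)^2dx
=\int_0^t(t-s)\langle L,P_sL\rangle\,ds .
\end{equation}
For $t\ge1$ put
\begin{equation}\label{J}
J(t)=\int_1^t(t-s)s^{-\alpha}ds\sim
\begin{cases}
t^{2-\alpha}/((1-\alpha)(2-\alpha)),&\alpha<1\ \text{(Regime III)},\\
t\log t,&\alpha=1\ \text{(Regime IV)},\\
t/(\alpha-1),&\alpha>1\ \text{(Regime V)}.
\end{cases}
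\end{equation}

For the upper bound take $L=K1_{\{|x|>1\}}$. Then $\langle L,P_sL\rangle$ is at
most $\|L\|_2^2$, and also at most $cs^{-\alpha}$. Since
$\psi_-(u+v)\le u^2/2+v$ for $u,v\ge0$, we get, for every value of $\alpha$ and
all $t\ge1$,
\begin{equation}\label{upper}
\Phi_-(t,0)\le\theta^2S_t(L)+\theta t\|K-L\|_1\le\theta^2cJ(t)+Ct .
\end{equation}

For the lower bound fix $a>0$. The kernel $K$ is a mixture of indicators of
centered balls, so \eqref{radial} gives $P_sK(x)\le P_sK(0)\le Cs^{-p/2}$.
Because $p>2$,
\[
\int_0^\infty\|P_sK_a\|_\infty\,ds
\le\int_0^\infty\min\{a^{-p},Cs^{-p/2}\}\,ds\le Ca^{2-p}.
\]
We now use Khas'minskii's argument \cite{Kh}. Expand the cube below as an
integral over $s_1<s_2<s_3$, and apply the Markov property at $s_2$ to bound the
integral over $s_3$. This gives
\[
\frac16\int_{\R^d}\E\Big(\int_0^tK_a(x+X_s)\,ds\Big)^3dx\le Ca^{2-p}S_t(K_a).
\]
Since $\psi_-(u)\ge u^2/2-u^3/6$, it follows that
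\begin{equation}\label{lower}
\Phi_-(t,a)\ge(1-Ca^{2-p})\,\theta^2S_t(K_a).
\end{equation}

In Regimes III and IV we have $t=o(J(t))$. A bounded range of $s$ contributes
$O(t)$ to \eqref{second}, so \eqref{cov} gives $S_t(K_a)\sim cJ(t)$. Insert
\eqref{upper} and \eqref{lower} into \eqref{sandwich}, divide by $J(t)$, and let
first $t\to\infty$ and then $a\to\infty$. The result is
\[
\log Z_t^-\sim\theta^2cJ(t).
\]
By \eqref{J} and \eqref{rho34}, this is the assertion in both regimes. \qed

\subsection{Regime V: $p>\max\{2,\frac{d+2}2\}$}

A convex function vanishing at $0$ is superadditive on $[0,\infty)$. Applying
this to $\psi_-$, and translating $x$ in the second term, we get
\[
F_{t+u}^-(B)\ge F_t^-(B)+F_u^-(B_{t+\cdot}-B_t).
\]
The two terms on the right are independent. By Lemma~\ref{identity}, the
positive function $t\mapsto\log Z_t^-$ is superadditive. By Fekete's lemma,
$t^{-1}\log Z_t^-$ converges to its supremum $\rho_5>0$. This is finite by
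\eqref{sandwich}, \eqref{J} and \eqref{upper}.

For the dependence on $\theta$, put $\ell=\theta^{1/(p-2)}$ and mark by a tilde
the quantities with $\theta=1$. Scaling gives
$F^-_{\ell^2t}(b)=\ell^d\widetilde F^-_t(\ell^{-1}b_{\ell^2\cdot})$. Use
Jensen's inequality at time $\ell^2$ for a lower bound, and \eqref{sandwich} for
an upper bound:
\[
\ell^{d-2}\,\E_0\widetilde F_1^-(B)\le\rho_5
\le\ell^{d-2}\limsup_{t\to\infty}t^{-1}\widetilde\Phi_-(t,0).
\]
The expectation is positive, and the upper limit is finite by \eqref{upper}.
\qed

\section{The catalytic model}\label{cata}

This section proves Theorem~\ref{thm-cat}. Let $\cF$ be the set of real
$g\in C_c^\infty(\R^d)$ with $\|g\|_2=1$, and put
\[
\cE_a(g)=\theta\int_{\R^d}K_ag^2\,dx-\frac{\sigma^2}2\|\nabla g\|_2^2,\qquad
\Lambda=\sup_{g\in\cF}\cE_0(g)=\sup_{g\in\cF,\ a>0}\cE_a(g).
\]
The dilation $g_\eps(x)=\eps^{-d/2}g(x/\eps)$ preserves $\cF$, and
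\begin{equation}\label{dilate}
\cE_{\eps a}(g_\eps)=\eps^{-p}\,\theta\int_{\R^d}K_ag^2\,dx
-\eps^{-2}\,\frac{\sigma^2}2\|\nabla g\|_2^2 .
\end{equation}
Letting $\eps\to\infty$ shows that $\Lambda\ge0$. Dilation fixes the ratio
$\int Kg^2\,dx/\|\nabla g\|_2^p$, while $r=\|\nabla g\|_2$ runs through all
positive values. Hence
\begin{equation}\label{Lambda}
\Lambda=\sup_{r>0}\Big\{\theta\gamma(d,p)\,r^p-\frac{\sigma^2}2r^2\Big\}
\qquad\text{if }p\le2 .
\end{equation}

\begin{lemma}\label{spectral}
For all $g\in\cF$ and $a,t>0$,
\begin{equation}\label{cat-lower}
\log Z_t^+\ge\|g\|_\infty^{-2}\Big(\frac12e^{t\cE_a(g)}-1\Big)
-\frac{\kappa t}{a^2}.
\end{equation}
If $\Lambda<\infty$, then for all $t>0$,
\begin{equation}\label{cat-upper}
\log Z_t^+\le\Phi_+(t,0)\le C(1+t^2)e^{t\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $a>0$ and put $W=\theta K_a$. Since $W$ is bounded, the operator
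$H=\frac{\sigma^2}2\Delta+W$ is self-adjoint on $L^2(\R^d)$ with core
$C_c^\infty$. We have $\langle g,Hg\rangle=\cE_a(g)\le\Lambda$ on $\cF$, so the
spectrum of $H$ is bounded above by $\Lambda$. The Feynman--Kac formula states
that
\begin{equation}\label{FK}
e^{tH}f(x)=\E\Big[e^{\int_0^tW(x+X_s)\,ds}f(x+X_t)\Big],\qquad f\in L^2(\R^d).
\end{equation}

\emph{Lower bound.} This is the standard test-function argument. Insert the
factor $|g(x)g(x+X_t)|/\|g\|_\infty^2\le1$ into the definition of $\Phi_+(t,a)$,
and use $\psi_+(u)\ge e^u/2-1$. Since $\langle|g|,P_t|g|\rangle\le1$,
\[
\|g\|_\infty^2\,\Phi_+(t,a)\ge\tfrac12\langle g,e^{tH}g\rangle-1
\ge\tfrac12e^{t\langle g,Hg\rangle}-1 .
\]
The last step is Jensen's inequality for the spectral measure of $g$. Now
\eqref{sandwich} gives \eqref{cat-lower}.

\emph{Upper bound.} For a continuous function $w\ge0$ on $[0,t]$, two
integrations give
\[
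\psi_+\Big(\int_0^tw\Big)=\int_0^t\!\int_r^tw(r)\,e^{\int_r^sw}\,w(s)\,ds\,dr .
\]
Take $w(s)=W(x+X_s)$, integrate over $x$, translate $x$ by $X_r$, and take
expectations. By \eqref{FK},
\[
\Phi_+(t,a)=\langle W,m(H)W\rangle,\qquad
m(\lambda)=\int_0^t(t-s)e^{s\lambda}\,ds .
\]
For $\lambda\le\Lambda$ we have
\begin{equation}\label{m}
0\le m(\lambda)\le\tfrac12t^2e^{t\Lambda},\qquad
\lambda^2m(\lambda)=e^{t\lambda}-1-t\lambda\le e^{t\Lambda}-t\lambda .
\end{equation}
The norm $\|W\|_2$ diverges as $a\downarrow0$, so the first bound alone is not
enough. Fix a real $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $0$, and write
\[
W=H\chi+h,\qquad h=(1-\chi)W-\frac{\sigma^2}2\Delta\chi .
\]
Since $2p>d$, the norm $\|h\|_2$ is bounded uniformly in $a$. The operator
$m(H)$ is non-negative, so \eqref{m} and the spectral theorem give
\begin{align*}
\Phi_+(t,a)&\le2\langle H\chi,m(H)H\chi\rangle+2\langle h,m(H)h\rangle\\
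&\le2e^{t\Lambda}\|\chi\|_2^2-2t\langle\chi,H\chi\rangle
+t^2e^{t\Lambda}\|h\|_2^2 .
\end{align*}
Finally, $-2\langle\chi,H\chi\rangle\le\sigma^2\|\nabla\chi\|_2^2$ because
$W\ge0$. Letting $a\downarrow0$ and using \eqref{sandwich} proves
\eqref{cat-upper}.
\end{proof}

\subsection{Sub-critical case $p<2$}

The supremum in \eqref{Lambda} is attained where
$r^{2-p}=p\theta\gamma(d,p)/\sigma^2$. So $\Lambda$ equals the right side of
\eqref{double}, and $0<\Lambda<\infty$. By \eqref{cat-upper}, $Z_t^+$ is finite
and $\limsup t^{-1}\log\log Z_t^+\le\Lambda$. By \eqref{cat-lower},
$\liminf t^{-1}\log\log Z_t^+\ge\cE_a(g)$ whenever $\cE_a(g)>0$. Taking the
supremum over $g$ and $a$ proves \eqref{double}. \qed

\subsection{Critical case $p=2$ and $d=3$}

Since $\gamma(3,2)=4$, formula \eqref{Lambda} gives $\Lambda=0$ for
$\theta\le\sigma^2/8$ and $\Lambda=\infty$ for $\theta>\sigma^2/8$. In the first
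case $Z_t^+$ and $\Phi_+(1,0)$ are finite by \eqref{cat-upper}, and
\eqref{single} is \eqref{critical}. The second case is covered by the following
proposition.

\begin{proposition}\label{blowup}
If $p\ge2$ and $\Lambda>0$, then $Z_t^+=\infty$ for every $t>0$.
\end{proposition}

\begin{proof}
Choose $g\in\cF$ and $a>0$ with $\delta=\cE_a(g)>0$. Since $p\ge2$,
\eqref{dilate} gives $\cE_{\eps a}(g_\eps)\ge\delta/\eps^2$ for $\eps\le1$. By
\eqref{cat-lower},
\[
\log Z_t^+\ge\eps^d\|g\|_\infty^{-2}\Big(\frac12e^{t\delta/\eps^2}-1\Big)
-\frac{\kappa t}{a^2\eps^2}.
\]
The right side tends to infinity as $\eps\downarrow0$.
\end{proof}

\begin{remark}
Finiteness at $\theta=\sigma^2/8$ agrees with the theorem of Baras and Goldstein
\cite{BG}, by which the heat equation with an inverse-square potential has
positive solutions up to and including the Hardy constant.
\end{remark}

\subsection{Super-critical case $p>2$}

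Fix any $g\in\cF$. By \eqref{dilate} with $a=0$, we have $\cE_0(g_\eps)>0$ for
small $\eps$. Thus $\Lambda>0$, and Proposition~\ref{blowup} applies. \qed

\section{Appendix}

\subsection{Hardy inequality}

The following classical argument is included for completeness.

\begin{lemma}
If $p\le2$, then $\gamma(d,p)<\infty$. Moreover, $\gamma(3,2)=4$.
\end{lemma}

\begin{proof}
By density and Fatou's lemma, the best constant in \eqref{hardy} does not change
if $f$ is restricted to $C_c^\infty$. Let $Q=\int f^2|x|^{-p}dx$ for such an
$f\ne0$. Suppose first that $1\le p\le2$. Integrate by parts using
$\operatorname{div}(x|x|^{-p})=(d-p)|x|^{-p}$, and apply the Cauchy--Schwarz and
H\"older inequalities:
\[
(d-p)Q\le2\|\nabla f\|_2\Big(\int_{\R^d}f^2|x|^{2-2p}dx\Big)^{1/2}
\le2\|\nabla f\|_2\,Q^{1-1/p}\|f\|_2^{2/p-1}.
\]
Hence $\gamma(d,p)\le(2/(d-p))^p$, and in particular $\gamma(3,2)\le4$. If
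$p<1$, then $d=1$ and $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$. Splitting $Q$ at
$|x|=\|f\|_2/\|f'\|_2$ gives $\gamma(1,p)\le1+2/(1-p)$.

For $d=3$ and $p=2$, take $f(x)=|x|^{-1/2}\varphi(\log|x|)$ with
$0\ne\varphi\in C_c^\infty(\R)$. Then
\[
Q=4\pi\|\varphi\|_2^2,\qquad
\|\nabla f\|_2^2=4\pi\big(\|\varphi'\|_2^2+\tfrac14\|\varphi\|_2^2\big).
\]
Replacing $\varphi$ by $\varphi(\cdot/n)$ and letting $n\to\infty$ sends the
ratio to $4$.
\end{proof}

\subsection{The constants in Regimes III and IV}\label{constants}

The Riesz composition formula \cite[p.~118]{Stein} states that for $d/2<p<d$ and
$y\ne0$,
\begin{equation}\label{riesz}
\int_{\R^d}\frac{dx}{|x|^p|x+y|^p}
=\pi^{d/2}\,\frac{\Gamma(\frac{d-p}2)^2\,\Gamma(\frac{2p-d}2)}
{\Gamma(\frac p2)^2\,\Gamma(d-p)}\;|y|^{d-2p}.
\end{equation}
Polar coordinates give
\[
\E|X_1|^{d-2p}=\sigma^{d-2p}(2\pi)^{-d/2}\,d\,v_d\,2^{d-p-1}\,\Gamma(d-p).
\]
Taking $y=X_1$ in \eqref{riesz} and averaging, we obtain
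\[
c=\langle K,P_1K\rangle=\sigma^{d-2p}\,2^{d/2-p-1}\,d\,v_d\,
\frac{\Gamma(\frac{d-p}2)^2\,\Gamma(\frac{2p-d}2)}{\Gamma(\frac p2)^2}.
\]
In Regime III, $(1-\alpha)(2-\alpha)=(2+d-2p)(4+d-2p)/4$. In Regime IV,
$\frac p2=\frac{d-p}2+1$ and $\frac{d-p}2=\frac{d-2}4$. The quotient of Gamma
functions is then $16/(d-2)^2$, and the power of $2$ is $1/4$. Therefore
\begin{equation}\label{rho34}
\frac{\theta^2c}{(1-\alpha)(2-\alpha)}=\rho_3\ \text{ in Regime III},\qquad
\theta^2c=\rho_4\ \text{ in Regime IV}.
\end{equation}

\end{document}
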